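\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title{\bf Universality of the Shape and of the Linearization of Elliptic Relative Equilibria in the Planar $N$-Body Problem}
\author{Claude}
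\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shape of an elliptic relative equilibrium (ERE) is a planar central configuration, and its linear stability is governed by the eccentricity and by one symmetric matrix. We prove that neither the shape nor this matrix obeys any restriction once bodies of negligible total mass are allowed. Every non-collinear system of positive point masses is part of a central configuration whose other bodies have arbitrarily small total mass. Moreover, the completion can be chosen so that the bounded part of its essential matrix approximates any prescribed symmetric matrix. As applications, the mass distributions of EREs are dense among all probability measures on the plane, and bodies of any masses in any non-collinear position belong to an ERE with no instability of bounded rate. These solutions keep very fast unstable modes, so Moeckel's dominant mass conjecture itself is left open.
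\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 70F10, 37J25, 70F15, 52C25

\bigskip
\noindent{\bf Key Words:} $N$-body problem, central configuration, elliptic relative equilibrium, linear stability, dominant mass

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item We identify $\R^2$ with $\C$ and write $\ii=\sqrt{-1}$ and $u\cdot v=\re(\bar uv)$. The matrix $\J$ is multiplication by $\ii$ on $\R^{2N}=\C^N$. The unit circle is $\mathbb U$, and a dot over a letter means $d/d\theta$.
\item For a unit vector $u$ we put
$$K_uw=3(u\cdot w)u-w=\tfrac12w+\tfrac32u^2\bar w .$$
The Hessian of $1/|x|$ at $x=ru$ is $r^{-3}K_u$.
\item A \emph{similarity field} is a vector field $x\mapsto\alpha+\beta x$ with $\alpha,\beta\in\C$, or its restriction to a finite set.
\item If $\Q(w,v)$ is a quadratic form with invertible $v$-block, $\crit_v\Q$ is its critical value with respect to $v$, that is, the Schur complement.
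\item $A\oplus0$ is the matrix $A$ enlarged by zeros to the size required by the context. Matrix norms are operator norms.
\end{itemize}

\section{Introduction and main results}

Let $N$ bodies have masses $m_i>0$ and distinct positions $q_i\in\R^2$, and put
$$U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad \M=\diag(m_1,m_1,\dots,m_N,m_N).$$
The configuration is \emph{central}, with multiplier $\lambda>0$, if $\nabla U(q)+\lambda\M q=0$. For every $e\in[0,1)$ it then generates a periodic solution of Newton's equations in which the shape is constant and each body describes a Kepler ellipse of eccentricity $e$. This solution is an elliptic relative equilibrium (ERE).

In rotating and pulsating coordinates, with the true anomaly $\theta$ as time, the linearized equation of an ERE is \cite{MS05}
\begin{equation}\label{lin}
\ddot z+2\J\dot z=\frac{R}{1+e\cos\theta}\,z,\qquad z\in\R^{2N},
\end{equation}
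where
\begin{equation}\label{defR}
R=I+\lambda^{-1}\M^{-1/2}D^2U(q)\M^{-1/2}.
\end{equation}
We call the Floquet multipliers of \eqref{lin} the \emph{multipliers of $(R,e)$}. For $e=0$ we also use the \emph{exponents of $R$}, which are the roots of $\det(\xi^2+2\xi\J-R)$.

Take an orthonormal basis of the form $v_1,\J v_1,\dots,v_N,\J v_N$, with $v_1$ proportional to $\M^{1/2}(1,\dots,1)$ and $v_2$ proportional to $\M^{1/2}q$. In this basis
\begin{equation}\label{MS}
R=I_2\oplus\diag(3,0)\oplus\mathcal R .
\end{equation}
This is the Meyer--Schmidt decomposition, and the symmetric matrix $\mathcal R$ of size $2N-4$ is the \emph{essential part}. The ERE is linearly stable if the monodromy matrix of the essential part is semi-simple with spectrum in $\mathbb U$. Such a basis exists for every configuration with center of mass at the origin, whether or not it is central.

The classical stable examples are the Lagrange triangle and Maxwell's ring. The stability diagram of the elliptic Lagrange solution was described by Hu, Long and Sun \cite{HLS14} by means of index theory. Moeckel \cite{Mo94} gave a stability criterion for circular rings around a heavy body, and Hu, Long and Ou \cite{HLO20} treated the elliptic regular $(1+n)$-gon. Hu, Ou and Sun \cite{HOS25} then used trace formulas to obtain explicit stable regions for all $e\in[0,1)$. In all these examples one body is much heavier than the others, and $\mathcal R$ is close to a direct sum of Kepler blocks $\diag(3,0)$.

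Moeckel conjectured that a dominant mass is necessary for the linear stability of a circular relative equilibrium \cite[Problem 15]{ACS12}. Roberts \cite{R99} proved instability for $N\ge24306$ equal masses, and Ou and Wang \cite{OW25} proved it for the regular polygon at every eccentricity. Hu and Wu \cite{HW26} recently proved the conjecture for $N=4$.

Behind these works lie two questions. Which shapes can an ERE have? And which matrices $\mathcal R$ are compatible with given masses? Known results on the first question point to strong rigidity. The inverse problem \cite{AM00}, the extension of a given system by one body \cite{Li01} and stacked configurations \cite{H05} all lead to restrictive equations. When light bodies are added by continuation from a restricted problem \cite{X91}, the heavy ones already form a central configuration.

We show that all this rigidity disappears when the number of light bodies is not bounded. For the bodies that carry the mass, every shape and every matrix occurs.

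\begin{thm}\label{main}
Let $m_1,\dots,m_k>0$ have sum $M$. Let $a_1,\dots,a_k$ be distinct, non-collinear points with $\sum m_ia_i=0$, contained in an open convex set $\Omega$, and let $\lambda>M/\min_{i\ne j}|a_i-a_j|^3$. Let $\mathcal R$ be any real symmetric matrix of size $2k-4$, and define the matrix $R$ of size $2k$ by \eqref{MS}. Then there is a sequence of planar central configurations $X_n$ in $\Omega$, with positive masses and multiplier $\lambda$, such that:
\begin{enumerate}
\item[(i)] the first $k$ bodies of $X_n$ have masses $m_i$ and positions $a_i+\tau_n$, where $\tau_n\to0$;
\item[(ii)] the total mass of the other bodies tends to $0$;
\item[(iii)] the matrices $R_n$ of $X_n$, defined by \eqref{defR}, satisfy
\begin{equation}\label{res}
\big\|(R_n-\ii)^{-1}-(R-\ii)^{-1}\oplus0\big\|\to0 .
\end{equation}
\end{enumerate}
\end{thm}

The given masses and their mutual distances are reproduced exactly. By \eqref{res}, $R_n$ has an invariant subspace close to the space of displacements of the given bodies, on which it is close to $R$. All its other eigenvalues tend to $\pm\infty$.

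Lindstrom \cite{Li98} showed that, under general conditions on the masses, collinear central configurations have one definite limiting mass distribution. For planar configurations with unrestricted masses we obtain the opposite conclusion.

\begin{cor}\label{dense}
The mass distributions $\sum m_i\delta_{q_i}$ of planar central configurations of total mass one are weakly dense in the set of Borel probability measures on $\R^2$.
\end{cor}

The next theorem shows that the prescribed matrix determines all instabilities of bounded rate, at every eccentricity. Multipliers and exponents are counted with algebraic multiplicity.

\begin{thm}\label{floquet}
Let $R_n$ and $R$ satisfy \eqref{res}, and let $\mathcal O\subset\C$ be bounded and open.
\begin{enumerate}
\item[(a)] Let $e_n\to e\in[0,1)$. Suppose that $\overline{\mathcal O}\subset\{|\omega|>1\}$ and that $\partial\mathcal O$ contains no multiplier of $(R,e)$. Then, for large $n$, $(R_n,e_n)$ and $(R,e)$ have the same number of multipliers in $\mathcal O$.
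\item[(b)] If $\partial\mathcal O$ contains no exponent of $R$, then, for large $n$, $R_n$ and $R$ have the same number of exponents in $\mathcal O$.
\end{enumerate}
\end{thm}

We may take for $\mathcal R$ a sum of the stable Lagrange blocks studied in \cite{HLS14,HOS25}. This gives the following result, which applies in particular to $k$ equal masses with $k$ as large as we like.

\begin{thm}\label{nodom}
Let any non-collinear system of $k$ positive masses be given, and let $e_0,\eta\in(0,1)$. One can add bodies of total mass less than $\eta$ so as to obtain a central configuration with these properties.
\begin{enumerate}
\item[(a)] For every $e\in[0,e_0]$, the ERE has no multiplier with $1+\eta\le|\omega|\le1/\eta$.
\item[(b)] For $e=0$, the essential part has exactly $4k-8$ exponents with $|\xi|\le1/\eta$, and they are simple and purely imaginary.
\end{enumerate}
\end{thm}

Theorem \ref{nodom} does not disprove Moeckel's conjecture. Our solutions have multipliers larger than $1/\eta$, which come from the added bodies (Remark \ref{unst}). The theorem shows that the conjecture fails for the bounded part of the spectrum. A proof for all $N$ would have to detect arbitrarily fast instabilities carried by an arbitrarily small fraction of the mass.

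The construction rests on one observation. A chain of $n$ equal bodies of total mass $\eps$, stretched between two bodies at distance $L$, has self-energy of order $\eps^2\log n/L$. If $\eps\to0$ while $\eps^2\log n$ stays fixed, the chain has no mass in the limit but still pulls on its ends. We prove that, up to second derivatives of the potential, it acts as an additional Newtonian attraction of any chosen strength between these two bodies alone.

Several ingredients have earlier sources. The logarithmic self-energy of a chain is familiar from collinear central configurations \cite{B91,Li98}. Independent coupling constants occur in the charged three-body problem \cite{PSSY96}, and we handle them with the language of frameworks under tension \cite{C82}. Our estimate of the slope of a chain adapts Conley's argument for collinear configurations (see \cite{P87,Mo90}). The idea that a network with internal nodes can produce an arbitrary response comes from elasticity and circuit theory \cite{CS03,MiS08}.

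Section 2 introduces webs, which are central configurations with additional couplings, and gives a criterion for replacing a coupling by light bodies. Section 3 carries out the construction and proves Theorem \ref{main}. Section 4 contains the applications. The a priori estimates for chains are proved in Section 5.

\section{Webs, elimination of light bodies and a substitution criterion}

In Sections 2 and 3 the data $m_i,a_i,\Omega,\lambda$ of Theorem \ref{main} are fixed.

\subsection{Webs}

A \emph{system} is a list of $N\ge k$ positive masses at distinct points $q_i\in\Omega$ whose first $k$ members have the given masses and the positions $a_i+\tau$, for some $\tau\in\R^2$. These $k$ bodies form the \emph{core}. The \emph{matrix of a quadratic form} $w\mapsto Hw\cdot w$ on the displacements of a system is $\lambda^{-1}\M^{-1/2}H\M^{-1/2}$.

\begin{defi}
A \emph{web} is a system together with couplings $g_{ij}\ge0$ such that $q$ is a critical point of
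$$V=\frac\lambda2\sum_im_i|q_i|^2+\sum_{i<j}\frac{m_im_j+g_{ij}}{|q_i-q_j|}.$$
A pair with $g_{ij}>0$ is a \emph{tie}, and we identify it with the segment $[q_i,q_j]$. The matrix of the web is the matrix of $D^2V$.
\end{defi}

A web without ties is a central configuration, and its matrix is \eqref{defR}. The second sum in $V$ is invariant under isometries and homogeneous of degree $-1$. Hence every web has its center of mass at the origin, and its matrix has the form \eqref{MS}.

Write $\zeta=(q,m,g)$ for the positions, the masses and the couplings of the ties, and put $\Phi(\zeta)=\nabla_qV$. Rotation invariance gives
\begin{equation}\label{torque}
\Phi(\zeta)\cdot\J q=0\qquad\text{for all }\zeta .
\end{equation}
The \emph{free data} are $\tau$, the masses and positions of the bodies outside the core, and the couplings of the ties. We call a web
\begin{itemize}
\item \emph{regular}, if the derivative of $\Phi$ with respect to the free data has rank $2N-1$, the largest value allowed by \eqref{torque};
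\item \emph{rigid}, if only infinitesimal isometries $w$ satisfy $(q_i-q_j)\cdot(w_i-w_j)=0$ for all ties;
\item \emph{clean}, if no body lies in the interior of a tie.
\end{itemize}
In a clean web, two ties whose interiors meet do so transversally. We call such a pair a \emph{crossing}. A family of forces on the bodies is \emph{balanced} if its sum and its total torque vanish. By duality, a web is rigid if and only if every balanced family is the change of $\Phi$ caused by some change of the couplings of its ties.

\begin{lem}\label{start}
Every rigid web is regular. The core, with $\tau=0$, carries a clean rigid web.
\end{lem}

\begin{proof}
In a rigid web the couplings produce the $(2N-3)$-dimensional space of balanced families. Translating all bodies changes the sum of the forces, which gives two more directions.

For the core put $r_{ij}=|a_i-a_j|$ and $g_{ij}=m_im_j(\lambda r_{ij}^3/M-1)>0$. Then
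$$\nabla_iV=\lambda m_ia_i-\frac{\lambda m_i}{M}\sum_jm_j(a_i-a_j)=0 .$$
If a tie $ij$ contains other bodies, delete it and add $g_{ij}r_{bc}^2/r_{ij}^2$ to $g_{bc}$ for each pair $b,c$ of consecutive bodies on it. The forces are unchanged, and we obtain a clean web. A displacement that preserves the lengths of its ties to first order preserves all mutual distances to first order. Since the points are not collinear, it is an infinitesimal isometry.
\end{proof}

\subsection{Elimination of light bodies}

Consider pairs $(X,R)$, where $X$ is a system of $N$ bodies and $R$ is a symmetric matrix of size $2N$. We write $(X_n,R_n)\to(X,R)$ if the first $N$ masses and positions of $X_n$ converge to those of $X$, the total mass of the other bodies of $X_n$ tends to $0$, and \eqref{res} holds. A web is always paired with its own matrix. By a diagonal argument, a limit of limits of pairs of a given class is again a limit of pairs of that class.

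\begin{lem}\label{elim}
Let $R_n=\begin{pmatrix}A_n&B_n^T\\B_n&D_n\end{pmatrix}$ be symmetric, with $A_n$ of fixed size and $D_n$ invertible. Put $Z_n=D_n^{-1}B_n$ and $S_n=A_n-B_n^TD_n^{-1}B_n$. If $\|D_n^{-1}\|\to0$, $\|Z_n\|\to0$ and $S_n\to R$, then \eqref{res} holds.
\end{lem}

\begin{proof}
With $L_n=\begin{pmatrix}I&0\\Z_n&I\end{pmatrix}$ we have
$$R_n-\ii=L_n^T\big[S_n\oplus D_n-\ii(L_nL_n^T)^{-1}\big]L_n .$$
Here $\|L_n-I\|\to0$ and $\|(S_n\oplus D_n-\ii)^{-1}\|\le1$. Hence $(R_n-\ii)^{-1}$ differs from $(S_n-\ii)^{-1}\oplus(D_n-\ii)^{-1}$ by $o(1)$ in norm, and $\|(D_n-\ii)^{-1}\|\le\|D_n^{-1}\|$.
\end{proof}

\begin{rem}\label{finite}
Suppose that a fixed number of bodies have mass $\mu\to0$ and displacement $v$, and that the other bodies have fixed masses and displacement $w$. Suppose also that a family of quadratic forms converges to a form $\Q(w,v)$ with invertible $v$-block. Then $\|D^{-1}\|=O(\mu)$ and $\|Z\|=O(\sqrt\mu)$. So the matrices of these forms converge, in the sense of \eqref{res}, to the matrix of $\crit_v\Q$.
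\end{rem}

\subsection{Substitution criterion}

Let $W$ be a regular web with data $\zeta_0$, and let $ab$ be one of its ties. Suppose that, for each $n$ and each $\zeta$ in a fixed neighborhood of $\zeta_0$, we delete this tie and add new bodies and possibly new ties. Let $\Phi_n(\zeta)$ be the gradient of the new function $V$ with respect to the positions of the old bodies. We call this sequence a \emph{substitute} for $ab$ if the following conditions hold uniformly in $\zeta$.
\begin{enumerate}
\item[(S1)] The new masses and couplings are smooth functions of $g_{ab}$ alone, and the total new mass tends to $0$. The new positions $p_j$ are smooth functions of $\zeta$, and the new bodies are in equilibrium.
\item[(S2)] $\Phi_n\to\Phi$ in $C^1$.
\item[(S3)] The block $D_n$ of the new bodies in the matrix of $D^2V$ is invertible, and $\|D_n^{-1}\|\to0$. The derivative of $(p_j)$ with respect to $q$ tends to $0$ in the norm weighted by the new masses.
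\end{enumerate}

\begin{lem}\label{subst}
Given a substitute, there are data $\zeta_n\to\zeta_0$, differing from $\zeta_0$ only in the free data, for which the enlarged system is a regular web $W_n$. Moreover $W_n\to W$.
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the orthogonal complement of $\J q$, taken at $\zeta_0$. Since the new bodies are in equilibrium, \eqref{torque} holds for $\Phi_n$. So near $\zeta_0$ the equation $\pi\Phi_n=0$ is equivalent to $\Phi_n=0$. Choose a $(2N-1)$-dimensional affine subspace of the free data on which $\zeta_0$ is a nondegenerate zero of $\pi\Phi$. By (S2), $\pi\Phi_n$ has a nondegenerate zero $\zeta_n\to\zeta_0$ on this subspace. This defines $W_n$.

Variations of $\zeta$ in the subspace give $2N-1$ independent families of forces that vanish on the new bodies. Since $D_n$ is invertible, variations of the new positions give arbitrary forces on the new bodies. Hence $W_n$ is regular.

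Finally, in the notation of Lemma \ref{elim}, $-Z_n$ is $\partial p/\partial q$ in mass-normalized coordinates, and $S_n$ is the matrix of $\partial_q\Phi_n(\zeta_n)$. Thus (S2), (S3) and Lemma \ref{elim} give $W_n\to W$.
\end{proof}

\section{Construction of EREs with prescribed shape and essential part}

We first show that every clean regular web is a limit of central configurations. We then show that webs realize all essential parts.

\subsection{Replacing a tie by a chain}\label{secchain}

Let $W$ be a clean regular web without crossings, and let $ab$ be a tie. For $\zeta$ in a small closed ball $\mathcal U$ around $\zeta_0$, use Cartesian coordinates $(x,y)$ in which $q_a=(0,0)$ and $q_b=(L,0)$. Choose $\delta\in(0,1/6]$ and $\mathcal U$ so small that the rhombus
$$0\le x\le L,\qquad|y|\le\delta\min(x,L-x)$$
lies in $\Omega$, stays away from the other bodies, and meets the other ties at most at $q_a$ and $q_b$. The external potential
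$$\mathcal W(p)=\frac\lambda2|p|^2+\sum_{c\ne a,b}\frac{m_c}{|p-q_c|},$$
in which $|p|$ is still measured from the original origin, is smooth near the rhombus.

Let $\kappa$ range over a compact interval of $(0,\infty)$, and put
$$\eps=\frac{\kappa}{\sqrt{\log n}},\qquad\mu=\frac\eps n .$$
We insert $n$ bodies $p_1,\dots,p_n$ of mass $\mu_j=\mu$, and we write $p_0=q_a$, $p_{n+1}=q_b$, $\mu_0=m_a$, $\mu_{n+1}=m_b$. The chain $p_j=(x_j,y_j)$ is \emph{admissible} if
\begin{equation}\label{adm}
x_i<x_{i+1},\qquad|y_{i+1}-y_i|\le\delta(x_{i+1}-x_i)\qquad(0\le i\le n).
\end{equation}
An admissible chain lies in the rhombus. Put $r_{jl}=|p_j-p_l|$ and $c_{jl}=\mu_j\mu_l/r_{jl}^3$, except that $c_{0,n+1}=0$, and define
$$\E=\sum_{j<l}c_{jl}r_{jl}^2,\qquad\mathcal D(v)=\sum_{j<l}c_{jl}|v_j-v_l|^2,\qquad\|v\|^2=\sum_{j=1}^n\mu|v_j|^2 .$$
Thus $\E$ is the potential of all pairs of the chain except $ab$. For $t\in[0,1]$ we study the critical points of $\E+t\sum_{j=1}^n\mu\mathcal W(p_j)$, that is, the solutions of
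\begin{equation}\label{chain}
\sum_{j\ne i}\mu_j\frac{p_i-p_j}{r_{ij}^3}=t\nabla\mathcal W(p_i),\qquad1\le i\le n .
\end{equation}
For $t=1$ these are the equilibrium equations of the new bodies. Here and in Section 5, the constants $c,C>0$ and all limits are uniform in $t$, $\zeta$, $\kappa$ and the solution.

\begin{lem}\label{apriori}
For large $n$, every admissible solution of \eqref{chain} has the following properties.
\begin{enumerate}
\item[(a)] $c\le\E\le C$ and $\sum_{j=1}^n\mu\,(r_{0j}^{-2}+r_{j,n+1}^{-2})\le C$.
\item[(b)] All inequalities in \eqref{adm} are strict.
\item[(c)] $\mathcal D(v)\ge\Lambda_n\|v\|^2$ whenever $v_0=v_{n+1}=0$, where $\Lambda_n\to\infty$.
\end{enumerate}
\end{lem}

The proof is given in Section 5. By (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{ends}
\sum_{j=1}^n\mu\,(r_{0j}^{-1}+r_{j,n+1}^{-1})\le C\sqrt\eps .
\end{equation}

\begin{prop}\label{propchain}
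The web $W$ is a limit of clean regular webs without crossings that have one tie less.
\end{prop}

\begin{proof}
\emph{Step 1: existence and uniqueness of the chain.}
Let $H$ be the Hessian of $\E+t\sum\mu\mathcal W(p_j)$ with respect to $p_1,\dots,p_n$ at an admissible solution, and let $\Sigma(x,y)=(x,-y)$. The direction $u$ of any chord of the chain has slope at most $\delta$, so $\|K_u-\diag(2,-1)\|\le3\delta\le\frac12$. Hence $K_uw\cdot\Sigma w\ge\frac12|w|^2$. By Lemma \ref{apriori}(c), for $v_0=v_{n+1}=0$ and large $n$,
\begin{equation}\label{coerc}
H(v,\Sigma v)\ge\tfrac12\mathcal D(v)-C\|v\|^2\ge\tfrac14\mathcal D(v)\ge\tfrac14\Lambda_n\|v\|^2 .
\end{equation}
So every admissible solution is nondegenerate, and $\|D_n^{-1}\|\to0$.

Fix a large $n$. By Lemma \ref{apriori}(a) the admissible solutions, for all parameter values, form a compact set. By (b) none lies on the boundary of the admissible region. Their number is therefore independent of $(t,\zeta,\kappa)$.

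For $t=0$ the equations $\sum_jc_{ij}(y_i-y_j)=0$ and the maximum principle give $y=0$. On ordered collinear chains $\E$ is strictly convex and tends to infinity at collisions, so it has exactly one critical point. Hence there is exactly one admissible solution for $t=1$, and it is smooth in $(\zeta,\kappa)$. From now on $t=1$.

\emph{Step 2: derivatives of the chain.}
Let a prime denote the derivative along a unit vector in the space of $(\zeta,\kappa)$. Write $p_j'=\ell(p_j)+v_j$, where $\ell$ is the similarity field with $\ell(q_a)=q_a'$ and $\ell(q_b)=q_b'$. Then $v_0=v_{n+1}=0$.

The left side of \eqref{chain} is bounded. It is homogeneous and equivariant under isometries, so its variation along $\ell$ is bounded too. It is also a sum of three terms, which are linear in $m_a$, $m_b$ and $\mu$ respectively. The first two are $O(r_{0i}^{-2}+r_{i,n+1}^{-2})$, and therefore so is the third. Differentiating \eqref{chain} thus gives
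$$H(v,u)=\sum_{j=1}^n\mu f_j\cdot u_j,\qquad|f_j|\le C(r_{0j}^{-2}+r_{j,n+1}^{-2}),$$
for all $u$ with $u_0=u_{n+1}=0$. We have $\sum\mu(r_{0j}^{-3}+r_{j,n+1}^{-3})|u_j|^2\le C\mathcal D(u)$. With \eqref{ends} and the Cauchy--Schwarz inequality this gives $|H(v,u)|\le C\eps^{1/4}\mathcal D(u)^{1/2}$. Taking $u=\Sigma v$ and using \eqref{coerc}, we get $\|v\|\to0$. Since $\|\ell\|=O(\sqrt\eps)$,
\begin{equation}\label{pprime}
\|p'\|\to0 .
\end{equation}
This completes the verification of (S3).

\emph{Step 3: forces on the old bodies.}
Call a function of $(\zeta,\kappa)$ \emph{negligible} if it has the form $\sum_{j=1}^n\mu\,h(p_j,\zeta)$, where $h$ is smooth near the rhombus and independent of $n$. By \eqref{pprime}, negligible functions tend to $0$ in $C^1$. The force of the chain on each body other than $a$ and $b$ is negligible.

The invariance and homogeneity of $\E$ give
$$\sum_{j=0}^{n+1}\nabla_j\E=0,\qquad\sum_{j=0}^{n+1}\overline{(p_j-q_a)}\,\nabla_j\E=-\E .$$
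For $1\le j\le n$ we have $\nabla_j\E=-\mu\nabla\mathcal W(p_j)$. So, up to negligible terms, the forces on $a$ and $b$ are
\begin{equation}\label{force}
\nabla_0\E=G\,\frac{q_b-q_a}{L^3},\qquad\nabla_{n+1}\E=-G\,\frac{q_b-q_a}{L^3},\qquad\text{where }G=L\E .
\end{equation}

We now differentiate $\E$ along the family of solutions. By \eqref{force}, the motion of the ends contributes $-\E L'/L+o(1)$. By \eqref{pprime}, the motion of $p_1,\dots,p_n$ contributes $o(1)$. By \eqref{ends}, the variation of the masses contributes $2\E\kappa'/\kappa+o(1)$. Thus $(G/\kappa^2)'\to0$ uniformly.

By Lemma \ref{apriori}(a) we can pass to a subsequence along which $G(\zeta_0,1)\to\gamma>0$. Then $G\to\gamma\kappa^2$ in $C^1$, for $\kappa$ in any compact interval containing $1$. We set $\kappa=\sqrt{g_{ab}/\gamma}$. Then (S1) holds, and the forces \eqref{force} converge in $C^1$ to those of the deleted tie, which is (S2).

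Lemma \ref{subst} now applies. The new bodies lie in the rhombus, so the new webs are clean and have no crossings.
\end{proof}

\subsection{Removing the crossings}

To remove a crossing we interrupt one of the two ties. The gap is spanned by the ordinary attraction of two light bodies, and the other tie passes between them.

\begin{prop}\label{propcross}
A clean regular web with a crossing is a limit of clean regular webs with fewer crossings.
\end{prop}

\begin{proof}
Let the tie $ab$, with coupling $g$, cross a tie $E$ at the point $q_a+s_0(q_b-q_a)$. Take $s$ near $s_0$ and a small $h>0$. Replace $ab$ by two bodies $z_1$ and $z_2=z_1+hd$ of mass $h\sqrt g$, a tie $az_1$ with coupling $gs^2$, and a tie $z_2b$ with coupling $g(1-s)^2$.

Put $f(x)=x/|x|^3$. The mutual attraction of $z_1$ and $z_2$ is $gf(d)$, so their equilibrium equations are
$$f(d)-s^2f(z_1-q_a)=O(h),\qquad(1-s)^2f(q_b-z_1-hd)-f(d)=O(h).$$
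The right sides are smooth in $(z_1,d,\zeta,s,h)$, also at $h=0$. The map $f$ is a diffeomorphism of $\C\setminus\{0\}$. So for $h=0$ the equations reduce to $z_1-q_a=sd$ and $q_b-z_1=(1-s)d$, and they have the nondegenerate solution $d=q_b-q_a$, $z_1=q_a+sd$. The implicit function theorem continues it smoothly in $(\zeta,s,h)$.

At $h=0$ the forces on the old bodies are those of the deleted tie. This gives (S1) and (S2) as $h\to0$. The derivatives of $(z_1,z_2)$ with respect to $q$ are bounded. So is the inverse of the Hessian in $(z_1,z_2)$, because $(z_1,d)$ responds boundedly to additional forces. Since the new masses tend to $0$, (S3) holds.

The data given by Lemma \ref{subst} depend smoothly on $(s,h)$ and equal $\zeta_0$ for $h=0$. Hence, for small $h$, the points $z_1,z_2$ are $C^1$-close to $q_a+s(q_b-q_a)$ as functions of $s$, and the old positions are $C^1$-close to constants. It follows that $z_1$ and $z_2$ lie strictly on opposite sides of $E$ for an open interval of values of $s$. For all but finitely many of these values, neither point lies on an old tie. Choose such a value.

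The three sides of the broken line $q_az_1z_2q_b$ are close to the deleted tie in position and direction. So the broken line meets once each tie that crossed $ab$, and it meets other ties and old bodies only at its ends. Its intersection with $E$ lies on $[z_1,z_2]$, which is not a tie. The new web is therefore clean and has fewer crossings.
\end{proof}

Induction on the number of crossings, and then on the number of ties, gives the following result.

\begin{thm}\label{realize}
Every clean regular web is a limit of central configurations with multiplier $\lambda$.
\end{thm}

\subsection{Prescribing the Hessian}

Let $q_1,q_2,q_3$ denote any three non-collinear bodies of a web. On this triangle a displacement can be written uniquely as $w_j=\alpha+\beta q_j+s\bar q_j$ with $\alpha,\beta,s\in\C$. We call $s$ the \emph{shear} of the triangle, and we call a real quadratic form in $s$ a \emph{triangle form}.

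A \emph{hub} is a point $z$ in the interior of such a triangle. Let $c_j>0$ be its barycentric coordinates, and put $d_j=q_j-z$ and $u_j=d_j/|d_j|$, so that $\sum c_jd_j=0$. To \emph{attach the hub with weight $t>0$} is to join it to the three vertices by ties with couplings $tc_j|d_j|^3$. These ties exert no net force on $z$. Their Hessian is $t\Q_z$, where $v$ is the displacement of the hub and
$$\Q_z(w,v)=\sum_{j=1}^3c_j\,K_{u_j}(w_j-v)\cdot(w_j-v).$$
Hubs are in \emph{general position} if none of them lies on a line through two other points taken among the bodies and the hubs.

\begin{lem}\label{hub}
Let $W$ be a clean rigid web. Let $z_1,\dots,z_p$ be hubs in general position, with weights $t_i>0$ whose sum $t$ is smaller than a constant depending only on $W$. Give each hub the mass $\mu$. For small $\mu$, a translate of the enlarged system by $O(\mu)$ carries a clean rigid web, whose Hessian converges as $\mu\to0$ to
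$$D^2V(w)+\mathcal P(w)+\sum_it_i\Q_{z_i}(w,v_i).$$
Here $D^2V$ is the Hessian of $W$, and $|\mathcal P(w)|\le Ct|w|^2$ with $C$ depending only on $W$.
\end{lem}

\begin{proof}
First take $\mu=0$. The new ties exert a balanced family of forces of size $O(t)$ on the bodies of $W$. Since $W$ is rigid, we can cancel it by changing the old couplings by $O(t)$. They remain positive, and this change produces $\mathcal P$. The enlarged set of ties is clean. It is also rigid, because each hub has two non-parallel ties.

For $\mu>0$, translate the center of mass to the origin. The remaining forces are balanced and of size $O(\mu)$, and we cancel them by changing the couplings by $O(\mu)$.
\end{proof}

A hub of small weight can have a large effect if its own stiffness is nearly singular. This is the mechanism of the next proposition.

\begin{prop}\label{triangle}
Let $W$ be a clean rigid web on a system $X$, and let $\F$ be a finite sum of triangle forms. Then $X$, paired with the matrix of $D^2V+\F$, is a limit of clean rigid webs.
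\end{prop}

\begin{proof}
For a hub $z$ of a fixed triangle put
$$\sigma=\sum c_ju_j^2,\qquad\chi=\sum c_ju_j^2d_j .$$
We first check that $\chi\ne0$. The sums $\sum_jc_j\bar d_j(u_j^2)^p$ vanish for $p=0,1$, and for $p=2$ the sum is $\chi$. The three numbers $u_j^2$ are distinct, so $\chi=0$ would contradict the invertibility of the Vandermonde matrix. We may therefore define the continuous function $\Theta=\sigma\bar\chi^2/|\chi|^2$ on the open triangle.

Next, $\Theta$ takes every value in the disk $|\Theta|\le\frac12$. Near a side, and away from the vertices, $\sigma$ is close to the square of the unit direction of that side. Near the vertex $q_j$ it is close to $u_j^2$. Hence $|\Theta|=|\sigma|\to1$ at the boundary, and the set $\{|\Theta|\le\frac12\}$ is compact. Consider a closed curve that runs just inside the boundary and passes each vertex along a small circular arc. On these arcs the vectors $u_j$ turn, all in the same sense, through the three angles of the triangle. So $\sigma$ has winding number $\pm1$ along the curve. Since $\chi$ has no zero, the same is true of $\Theta$, and the claim follows.

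We now compute $\crit_v\Q_z$. Write $w_j=\alpha+\beta d_j+s\bar d_j$, where $s$ is the shear and $\alpha=\sum c_jw_j$. From $\sum c_jd_j=0$ and $u_j^2\bar d_j=d_j$ we get
$$\sum_jc_jK_{u_j}(w_j-\alpha)=\tfrac32\bar s\chi .$$
The $v$-block of $\Q_z$ is $Kv=\frac12v+\frac32\sigma\bar v$. For $|\sigma|\ne\frac13$ its inverse is $K^{-1}y=2(y-3\sigma\bar y)/(1-9|\sigma|^2)$. Therefore
\begin{equation}\label{critQ}
\crit_v\Q_z=\Q_z(w,\alpha)-\frac{9|\chi|^2}{2}\cdot\frac{|s|^2-3\re(\Theta s^2)}{1-9|\Theta|^2},
\end{equation}
and $|\Q_z(w,\alpha)|\le C|w|^2$ uniformly in $z$.

The form $\F$ is a finite sum of terms $\gamma\,(\re(e^{\ii\phi}s))^2$, where $\gamma\ne0$ and $s$ is the shear of some triangle. For each term choose $r$ close to $1$, with $r-1$ of the sign of $\gamma$. Choose a hub in that triangle, and a weight, such that
$$3\Theta=-re^{2\ii\phi},\qquad t=\frac{\gamma(r^2-1)}{9|\chi|^2}.$$
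Since $|\chi|$ is bounded below on $\{|\Theta|\le\frac12\}$, we have $t\to0$ as $r\to1$. By \eqref{critQ},
$$t\crit_v\Q_z=O(t)|w|^2+\frac\gamma2\big(|s|^2+r\re(e^{2\ii\phi}s^2)\big)\longrightarrow\gamma\,(\re(e^{\ii\phi}s))^2 .$$
For fixed $r\ne1$ we can move the hubs into general position while changing these forms as little as we wish. Apply Lemma \ref{hub}, let $\mu\to0$ using Remark \ref{finite}, and then let $r\to1$.
\end{proof}

\begin{lem}\label{span}
Let $z_1,z_2,a_1,\dots,a_k$ be distinct points. Suppose that no triple containing $z_1$ or $z_2$ is collinear, and that no quadruple $z_1,z_2,a_i,a_j$ is concyclic. Then every quadratic form on the displacements of these points whose kernel contains the similarity fields is a sum of triangle forms.
\end{lem}

\begin{proof}
After subtracting a similarity field we may assume that $z_1$ and $z_2$ do not move. We must then obtain all real quadratic forms in $w_1,\dots,w_k\in\C$. The shear of $z_1z_2a_i$ is a nonzero multiple of $w_i$, which gives all forms in $w_i$ alone.

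The shear of $z_pa_ia_j$ is a nonzero multiple of $w_i-\rho_pw_j$, where $\rho_p=(a_i-z_p)/(a_j-z_p)$. Modulo the forms already obtained, this gives $\re(\gamma w_iw_j)$ for all $\gamma\in\C$, and $\re(\rho_p\bar w_iw_j)$ for $p=1,2$. The cross ratio $\rho_1/\rho_2$ is not real, so these span all real bilinear forms in $w_i$ and $w_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $W_0$ be the web of Lemma \ref{start} on the core $X$, with Hessian $D^2V_0$. Let $\F$ be the form for which $D^2V_0+\F$ has matrix $R$. Both $R$ and the matrix of $W_0$ have the form \eqref{MS}, so the kernel of $\F$ contains the similarity fields.

Choose two hubs $z_1,z_2$ that satisfy the hypotheses of Lemma \ref{span}. Let $\ell_w$ be the similarity field that agrees with $w$ at $a_1$ and $a_2$, and put
$$\F_1(w,v)=\F(w)+|v_1-\ell_w(z_1)|^2+|v_2-\ell_w(z_2)|^2 .$$
By Lemma \ref{span}, $\F_1$ is a sum of triangle forms.

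Attach $z_1$ and $z_2$ by Lemma \ref{hub}, with weights and masses tending to $0$. This gives clean rigid webs on systems $Y_n$ whose Hessians $D^2V_n(w,v)$ converge to $D^2V_0(w)$. Let $R_n'$ be the matrix of $D^2V_n+\F_1$. Since $\crit_v(D^2V_0+\F_1)=D^2V_0+\F$, Remark \ref{finite} shows that $(Y_n,R_n')\to(X,R)$.

By Proposition \ref{triangle}, each $(Y_n,R'_n)$ is a limit of clean rigid webs. By Lemma \ref{start} and Theorem \ref{realize}, each of these webs is a limit of central configurations with multiplier $\lambda$. Hence so is $(X,R)$, which is the assertion of the theorem. \qed

\section{Applications}

\subsection{Mass distributions of central configurations}

\begin{proof}[Proof of Corollary \ref{dense}]
Probability measures with finite, non-collinear support are weakly dense. By adding a distant atom of small mass and renormalizing, we may also require the center of mass to be the origin. Apply Theorem \ref{main} to such a measure. Dividing all masses of a central configuration by their sum only changes its multiplier, so (i) and (ii) give the result.
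\end{proof}

\subsection{Multipliers and exponents}\label{secfl}

Let $P$ be the projection onto the first $2k$ coordinates. It commutes with $\J$. By \eqref{res} and the Stone--Weierstrass theorem, $\|f(R_n)-f(R)\oplus0\|\to0$ for every continuous $f$ vanishing at infinity. Hence there are numbers $\Lambda_n\to\infty$ such that, for large $n$, the spectrum of $R_n$ is contained in
$$(-\infty,-\Lambda_n]\cup\big[-\|R\|-1,\|R\|+1\big]\cup[\Lambda_n,\infty).$$
Let $\Pi_-,\Pi_0,\Pi_+$ be the corresponding spectral projections. Then
\begin{equation}\label{proj}
\|\Pi_0-P\|\to0,\qquad\|R_n\Pi_0-R\oplus0\|\to0,\qquad\|\Pi_\pm\J\Pi_0\|\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{floquet}]
(a) For $s\in[0,1]$ let $J^s=(1-s)\Pi_0\J\Pi_0+s\J$. This matrix is skew-symmetric of norm at most one. Put $\rho=1+e_n\cos\theta$ and consider
\begin{equation}\label{homot}
\ddot z+2J^s\dot z=\rho^{-1}R_nz .
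\end{equation}
Suppose that, along a subsequence and for some $s=s_n$, this equation has a complex solution $z\ne0$ with $z(\theta+2\pi)=\omega_nz(\theta)$, where $\omega_n\to\omega$ and $|\omega|>1$. We claim that $\Pi_0z\ne0$ for large $n$ and that $\omega$ is a multiplier of $(R,e)$.

Put $\gamma=(2\pi)^{-1}\log|\omega_n|$, $[Q]=\int_0^{2\pi}\exp(-2\gamma\theta)\,Q\,d\theta$ and $\|z\|^2=[|z|^2]$. If $Q(\theta+2\pi)=|\omega_n|^2Q(\theta)$, then $[\dot Q]=2\gamma[Q]$. Write $z_0=\Pi_0z$ and $z_\pm=\Pi_\pm z$, normalize $\|z_0\|^2+\|\dot z\|^2=1$, and let
$$Q_\pm=\pm\rho^{-1}\langle R_nz_\pm,z_\pm\rangle\ge\tfrac12\Lambda_n|z_\pm|^2 .$$
By \eqref{homot},
$$\frac{d}{d\theta}\re\langle\dot z_\pm,z_\pm\rangle=|\dot z_\pm|^2\pm Q_\pm-2\re\langle J^s\dot z,z_\pm\rangle .$$
Hence, for $2\pi$-periodic functions $h$ bounded in $C^1$,
\begin{equation}\label{virial}
\big[h\,(|\dot z_\pm|^2\pm Q_\pm)\big]=O(\|z_\pm\|).
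\end{equation}
With $h=1$ this gives $\frac12\Lambda_n\|z_\pm\|^2\le1+C\|z_\pm\|$. So $\|z_\pm\|\to0$, and then also $\|\dot z_+\|\to0$.

Next, since $J^s$ is skew-symmetric,
$$\frac{d}{d\theta}\Big(\sqrt\rho\,(|\dot z_-|^2+Q_-)\Big)=\frac{\dot\rho}{2\sqrt\rho}(|\dot z_-|^2-Q_-)-4\sqrt\rho\,\re\langle J^s(\dot z_0+\dot z_+),\dot z_-\rangle .$$
Apply $[\,\cdot\,]$. The right side tends to $0$ by \eqref{virial}, \eqref{proj} and $\|\dot z_+\|\to0$. Since $\gamma$ is bounded away from $0$, we get $\|\dot z_-\|\to0$.

Thus $\|z_0\|^2+\|\dot z_0\|^2\to1$, and $z_0$ is bounded in $H^2(0,2\pi)$ by \eqref{homot}. By \eqref{proj}, a subsequence of $Pz_0$ converges in $C^1$ to a nonzero solution of \eqref{lin} for $(R,e)$ with multiplier $\omega$. This proves the claim.

Consequently, for large $n$, no equation \eqref{homot} has a multiplier on $\partial\mathcal O$, and the number of multipliers in $\mathcal O$ does not depend on $s$. For $s=0$ the equation splits. By the claim, its part on $\ker\Pi_0$ has no multiplier in $\overline{\mathcal O}$ for large $n$. By \eqref{proj}, its part on the range of $\Pi_0$ converges to the equation of $(R,e)$. This proves (a).

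(b) We have $\xi^2+2\xi\J-R_n=-(R_n-\ii)F_n(\xi)$, where
$$F_n(\xi)=I-(R_n-\ii)^{-1}(\xi^2+2\xi\J-\ii).$$
Define $F$ from $R$ in the same way. By \eqref{res}, $\|F_n-F\oplus I\|\to0$ uniformly on $\partial\mathcal O$, where $F^{-1}$ is bounded. So for large $n$ the matrices $(1-s)(F\oplus I)+sF_n$, $0\le s\le1$, are invertible on $\partial\mathcal O$. Their determinants therefore have the same number of zeros in $\mathcal O$.
\end{proof}

\subsection{EREs without a dominant mass}

The essential part of the Lagrange solution with mass parameter $\beta$ is
$$\mathcal R_L(\beta)=\diag\Big(\frac{3+\sqrt{9-\beta}}2,\ \frac{3-\sqrt{9-\beta}}2\Big).$$
Its exponents satisfy $\xi^4+\xi^2+\beta/4=0$. We use the following result of \cite{HLS14}: there is a continuous function $\beta_s>0$ on $[0,1)$ such that \eqref{lin} with matrix $\mathcal R_L(\beta)$ is linearly stable for $0<\beta<\beta_s(e)$. Explicit lower bounds for $\beta_s$ are given in \cite{HOS25}.

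\begin{proof}[Proof of Theorem \ref{nodom}]
Put the center of mass at the origin. Choose distinct positive numbers $\beta_1,\dots,\beta_{k-2}$, smaller than $1$ and than $\min_{[0,e_0]}\beta_s$. Apply Theorem \ref{main} with
$$\mathcal R=\mathcal R_L(\beta_1)\oplus\dots\oplus\mathcal R_L(\beta_{k-2}).$$
For $e\le e_0$ all multipliers of $(R,e)$ lie on $\mathbb U$. If (a) failed for infinitely many $n$, at eccentricities $e_n$, a convergent subsequence of $e_n$ would contradict Theorem \ref{floquet}(a).

The $4k-8$ exponents of $\mathcal R$ are distinct and purely imaginary, with $0<|\xi|<1$. The first two blocks of \eqref{MS} contribute the same eight exponents to $R$ and to $R_n$. By Theorem \ref{floquet}(b), for large $n$ the essential part of $X_n$ has exactly one exponent near each exponent of $\mathcal R$, and no other with $|\xi|\le1/\eta$. The set of exponents is invariant under $\xi\mapsto-\bar\xi$, so these simple exponents are purely imaginary.
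\end{proof}

\begin{rem}\label{unst}
For each fixed $e$, the ERE of $X_n$ is unstable when $n$ is large. Indeed, $K_u+K_{\ii u}=I$ gives $R_n+\J^{-1}R_n\J\ge2I$, so at least half of the eigenvalues of $R_n$ are $\ge1$. Since $X_n$ has more than $2k$ bodies, $\Pi_+\ne0$. For $s=0$, equation \eqref{homot} then contains a scalar equation $\ddot y=ry/\rho$ with $r\ge\Lambda_n$, which has a multiplier tending to infinity. By the claim in Section \ref{secfl}, this multiplier cannot cross a large fixed circle as $s$ goes from $0$ to $1$. We do not know whether such fast modes can be removed by another construction.
\end{rem}

\section{Appendix}

We prove Lemma \ref{apriori}, in the notation of Section \ref{secchain}. Let $F_i$ be the right side of \eqref{chain}. We use only that $|F_i|\le C$ and $|F_i-F_j|\le Cr_{ij}$. In particular, the arguments are invariant under the reflections $y\mapsto-y$ and $x\mapsto L-x$. For an admissible chain,
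$$|x_j-x_l|\le r_{jl}\le1.1\,|x_j-x_l| .$$
We call $p_1,\dots,p_n$ the \emph{light} bodies. For an interval $I$, let $\nu(I)$ be the total mass of the light bodies with $x_j\in I$.

\subsection{The tension of the chain}

For $0\le i\le n$, the force across the $i$-th gap is
$$(T_i,S_i)=\sum_{j\le i<l}c_{jl}(p_l-p_j).$$
By \eqref{chain}, $(T_{i-1},S_{i-1})-(T_i,S_i)=\mu F_i$. So these vectors differ from each other by $O(\eps)$. Moreover,
$$\sum_{i=0}^n\overline{(p_{i+1}-p_i)}\,(T_i+\ii S_i)=\sum_{j<l}c_{jl}r_{jl}^2=\E ,$$
and the length of the chain is at most $1.1L$. Hence
\begin{equation}\label{TS}
T_i=\E/L+O(\eps),\qquad S_i=O(\eps).
\end{equation}

Suppose that an interval $I$ contains the abscissae of $s\ge2$ light bodies. For $1\le p\le s/2$, the $s-p$ differences $x_{j+p}-x_j$ among them have sum at most $p|I|$. So their reciprocals have sum at least $s^2/(4p|I|)$. Summing over $p$, we find
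\begin{equation}\label{lower}
c\,\frac{\nu(I)^2\log s}{|I|}\le\sum_{\substack{1\le j<l\le n\\x_j,x_l\in I}}c_{jl}(x_l-x_j)^2\le|I|\max_iT_i .
\end{equation}
With $I=[0,L]$ this gives $\max T_i\ge c\,\eps^2\log n=c\kappa^2$.

For the opposite bound, let $I\subset[0,L]$ be an interval and put $\varrho=\nu(I)/|I|$. By the Hardy--Littlewood maximal inequality there is a point $x$ in the middle third of $I$ such that $\nu(I\cap[x-r,x+r])\le C\varrho r$ for all $r>0$. On either side of $x$, the $p$-th light body in $I$ is then at horizontal distance at least $p\mu/(C\varrho)$ from $x$. Let $T(x)$ be the value of $T_i$ for the gap that contains $x$. The pairs of light bodies in $I$ contribute to $T(x)$ at most
\begin{equation}\label{upper}
C\varrho^2\sum_{p,p'=1}^n(p+p')^{-2}\le C\varrho^2\log n .
\end{equation}
The pairs containing $p_0$ or $p_{n+1}$ contribute at most
\begin{equation}\label{nodes}
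C\eps/\min(x,L-x)^2 .
\end{equation}
With $I=[0,L]$ we get $T(x)\le C$. In view of \eqref{TS}, for large $n$ and all $i$,
\begin{equation}\label{Tbound}
c\le T_i\le C .
\end{equation}
Together with \eqref{TS} this bounds $\E$. The cases $i=0$ and $i=n$ of \eqref{Tbound} give the remaining inequality in part (a).

\subsection{The slope of the chain}

\begin{lem}\label{contra}
Fix $c_1,C_1>0$. For large $n$ there is no index $1\le i\le n$ and slope $s\in[\delta/8,1]$ such that, with $d_j=s(x_j-x_i)-(y_j-y_i)$,
$$c_1\le x_i\le L-c_1\qquad\text{and}\qquad\sum_{j\ne i}\frac{\mu_j|d_j|}{r_{ij}^3}\le C_1 .$$
\end{lem}

\begin{proof}
We have $sT_i-S_i=\sum_{j\le i<l}c_{jl}(d_l-d_j)$. The pairs containing $p_0$ or $p_{n+1}$ have length at least $c_1$, and they contribute $O(\eps)$. For a pair of light bodies, $r_{jl}\ge\frac12\max(r_{ij},r_{il})$, so these pairs contribute at most $8C_1\eps$. This contradicts \eqref{TS} and \eqref{Tbound}.
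\end{proof}

We first show that, for large $n$,
\begin{equation}\label{chord}
|y_i|\le\frac\delta4\min(x_i,L-x_i),\qquad1\le i\le n .
\end{equation}
Let $\psi(x)=x-x^2/(4L)$, so that $\frac34x\le\psi\le x$ and $\frac12\le\psi'\le1$ on $[0,L]$. Let $\sigma$ be the maximum of $y_j/\psi(x_j)$ over the light bodies, attained at $j=i$. Then $\sigma\le4\delta/3$.

Suppose that $\sigma\ge\delta/4$, and put $s=\sigma\psi'(x_i)\in[\delta/8,1]$. All points of the chain, including its ends, lie on or below the graph of $\sigma\psi$. So, with $d_j$ as in Lemma \ref{contra},
$$d_j\ge\frac{\sigma}{4L}(x_j-x_i)^2\ge0,\qquad0\le j\le n+1 .$$
Applying the functional $(x,y)\mapsto y-sx$ to \eqref{chain} gives $\sum_{j\ne i}\mu_jd_j/r_{ij}^3\le C$. The terms $j=0$ and $j=n+1$ of this sum show that $x_i\ge c$ and $L-x_i\ge c$. This contradicts Lemma \ref{contra}. Hence $y_j\le\delta x_j/4$ for all $j$, and the reflections give \eqref{chord}.

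Now suppose that equality holds in \eqref{adm} for some $i$. By symmetry we may assume that $y_{i+1}-y_i=\delta(x_{i+1}-x_i)$. By \eqref{chord}, $1\le i\le n-1$. Take $s=\delta$. Then $d_j$ is nondecreasing in $j$, and $d_i=d_{i+1}=0$. Put $h=r_{i,i+1}$. Applying the functional $y-\delta x$ to the equations of $p_{i+1}$ and $p_i$, and subtracting, we obtain
$$\sum_{j\ne i,i+1}\mu_jd_j\big(r_{i+1,j}^{-3}-r_{ij}^{-3}\big)\le Ch .$$

Let $\rho_j=r_{ij}$ for $j<i$, and $\rho_j=r_{i+1,j}$ for $j>i+1$. Any two chords make an angle less than $\pi/3$, so the other of the two distances is at least $\rho_j+h/2$. Thus every term of the sum is nonnegative. Since $\rho^{-3}-(\rho+h/2)^{-3}\ge h\rho^{-3}/(2\rho+h)$, we get
\begin{equation}\label{slope}
\sum_{j\ne i,i+1}\frac{\mu_j|d_j|}{\rho_j^3(2\rho_j+h)}\le C .
\end{equation}
By \eqref{chord},
\begin{align*}
|d_0|&=\delta x_{i+1}-y_{i+1}\ge\tfrac34\delta x_{i+1}\ge c\,(2\rho_0+h),\\
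d_{n+1}&=\delta(L-x_i)+y_i\ge\tfrac34\delta(L-x_i)\ge c\,(2\rho_{n+1}+h).
\end{align*}
So \eqref{slope} gives $\rho_0,\rho_{n+1}\ge c$, and hence $c\le x_i\le L-c$. Since $\rho_j\le r_{ij}$ and $2\rho_j+h\le C$, it also gives $\sum_{j\ne i}\mu_j|d_j|/r_{ij}^3\le C$. This contradicts Lemma \ref{contra} and proves part (b).

\subsection{The stiffness of the chain}

We show that the potentials $U_i=\sum_{j\ne i}\mu_j/r_{ij}$ tend to infinity, uniformly for $1\le i\le n$. First,
\begin{equation}\label{dens}
\nu(I)\le C\eps|I|\qquad\text{whenever }|I|\ge n^{-1/2}.
\end{equation}
If $I$ contains fewer than $\sqrt n$ light bodies this is clear. Otherwise it follows from \eqref{lower} and \eqref{Tbound}.

Next let $0<\beta<\frac14$. Let $I\subset[\eps^{1/3},L-\eps^{1/3}]$ be an interval with $|I|\ge n^{-\beta}$, and choose $x\in I$ as for \eqref{upper}. Consider the pairs of light bodies on opposite sides of $x$ that are not both in $I$. The farther member of such a pair is at horizontal distance $r\ge|I|/3$ from $x$. By \eqref{dens}, each dyadic range of $r$ contributes at most $C\eps^2$ to $T(x)$. With \eqref{upper}, \eqref{nodes} and \eqref{Tbound}, this yields
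$$c\le T(x)\le C\varrho^2\log n+C\eps^2(1+\beta\log n)+C\eps^{1/3},$$
where the constants do not depend on $\beta$. Since $\eps^2\log n=\kappa^2$, we can fix $\beta$ so small that $\varrho^2\log n\ge c$ for large $n$. Thus $\nu(I)\ge c\eps|I|$ for all these intervals.

If $x_i$ is within $2\eps^{1/3}$ of $0$ or $L$, the nearer end alone gives $U_i\ge c\eps^{-1/3}$. Otherwise consider the intervals $(x_i+r,x_i+2r]$ for dyadic $r$ between $n^{-\beta}$ and $\eps^{1/3}/2$. There are at least $c\log n$ of them, and each contributes at least $c\eps$ to $U_i$. So $U_i\ge c\sqrt{\log n}$. In both cases $U_i\to\infty$ uniformly.

Finally let $\phi_j=x_j(L-x_j)$, so that $\phi_i-\phi_j=(L-2x_i)(x_i-x_j)+(x_i-x_j)^2$. By the horizontal component of \eqref{chain},
$$\sum_{j\ne i}\mu_j\frac{\phi_i-\phi_j}{r_{ij}^3}\ge\tfrac12U_i-C\ge\Lambda_n\phi_i,\qquad1\le i\le n,$$
for some $\Lambda_n\to\infty$. Let $v_0=v_{n+1}=0$, and set $|v_j|^2/\phi_j=0$ at the two ends. Then
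$$|v_i-v_j|^2\ge(\phi_i-\phi_j)\Big(\frac{|v_i|^2}{\phi_i}-\frac{|v_j|^2}{\phi_j}\Big).$$
Multiplying by $c_{ij}$ and summing over all pairs gives $\mathcal D(v)\ge\Lambda_n\|v\|^2$. This proves part (c) and completes the proof of Lemma \ref{apriori}. \qed

\end{document}
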